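# Self-consistent phase diagram of a Hubbard chain coupled to small-momentum phonons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the repulsive Hubbard chain coupled to acoustic phonons of small momentum, and let the lattice respond freely to the electrons. In the forward scattering limit the ground state energy is obtained exactly for any sound velocity. We prove from the Lieb–Wu equations that the inverse compressibility has a single maximum below half filling, for every repulsion $U$. It follows that the Wentzel–Bardeen singularity is never reached: phase separation intervenes at all fillings and couplings. At weak coupling the metal ends at $3/2$ times the Wentzel–Bardeen doping, with universal exponents and dominant spin density wave fluctuations. A stable superconducting region nevertheless exists for every $U$, at finite coupling and large enough sound velocity.

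## I. Introduction

A one-dimensional metal coupled to long wavelength acoustic phonons has two hybrid sound modes. In the harmonic theory the slower velocity vanishes at a finite coupling, the Wentzel–Bardeen (WB) singularity [1]. Martin and Loss [2] computed the correlation exponents of this system and applied them to the Hubbard chain. Because the charge velocity vanishes at half filling, they concluded that the WB point is accessible at any nonzero coupling. On the way there, the chain would pass from the spin density wave (SDW) regime through an intermediate metal to a superconductor. They left a self-consistent treatment of the lattice as an open problem.

Fabrizio, Castellani and Di Castro [3] argued that, at fixed interaction range, exchange cancels a weak attraction between dilute holes. This objection does not cover a range larger than the hole spacing, which is the regime where the theory of Ref. [2] is controlled. That theory and its singularity remain in use [4]. Simulations of related models find phase separation [5], and strain is known to make some continuous transitions first order [6]. To our knowledge, it has not been determined which part of the phase diagram of Ref. [2] is thermodynamically stable.

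We solve this problem for all $U>0$, all fillings and all sound velocities:

1. The stable metallic fillings form one interval, given by an explicit criterion.
2. No stable state reaches the WB singularity. This follows from a new property of the Hubbard chain, the unimodality of its inverse compressibility.
3. At weak coupling, and close to half filling at any coupling, every stable metal is in the SDW regime. The exponents at the weak coupling phase boundary are universal.
4. For every $U$, a stable superconducting region exists at finite coupling if the sound velocity is large enough.

Statements on energies and stability are proved, taking the Lieb–Wu solution as given. Statements on exponents also use bosonization, as in Ref. [2].

The model is described in Sec. II and its energy is found in Sec. III. Sec. IV treats the ordering fluctuations and Sec. V the Hubbard chain. We conclude in Sec. VI. The estimates are proved in the Appendices.

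## II. Description of the model

We set the hopping, the lattice constant and $\hbar$ to one. On a ring of $L$ sites with $nL$ electrons,

$$
H=H_{\rm Hub}+\sum_j\Big[\frac{\Pi_j^2}{2\zeta}+\frac{\zeta c^2}{2}s_j^2+g\sqrt{\frac\pi2}\,s_j\bar n_j\Big],\qquad
\bar n_j=\frac1\Lambda\sum_{i=0}^{\Lambda-1}n_{j+i}. \tag{1}
$$

Here $s_j=d_{j+1}-d_j$ is the strain, $\Pi_j$ is conjugate to $d_j$, and $c$ is the sound velocity. Averaging the density over $\Lambda$ sites suppresses momentum transfers above $1/\Lambda$. The forward scattering model of Ref. [2] is the limit $\Lambda\to\infty$, taken after $L\to\infty$.

Let $e(n)$ be the Hubbard ground state energy per site, $\mu=e'$ the chemical potential, and $\delta=1-n$ the doping. The charge velocity $u$ and the Luttinger parameter $K_\rho$ obey $e''=\pi u/2K_\rho$ [7]. Define

$$
\lambda=\frac{\pi g^2}{2\zeta c^2},\qquad r=\frac{\lambda}{e''(n)} . \tag{2}
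$$

Then $r$ is the parameter $(b/cu_\rho)^2$ of Ref. [2], and the WB singularity is $r=1$.

## III. Ground state energy

Let $F(m)=e(m)-\lambda m^2/2$ on $[0,2]$, and let $F^{**}$ be its convex envelope. Let $E$ be the ground state energy of Eq. (1), and $E_{\rm ph}$ that of the free phonons. For every $c$, up to terms that vanish as $L\to\infty$,

$$
F^{**}(n)-\frac2\Lambda\;\le\;\frac{E-E_{\rm ph}}{L}-\frac{\lambda n^2}{2}\;\le\;F^{**}(n). \tag{3}
$$

The proof adapts the block argument of Lebowitz, Penrose and Lieb [8].

*Lower bound.* Since $\sum_js_j=0$, we may replace $\bar n_j$ by $\bar n_j-n$ and complete the square. For each electron configuration the phonon part is a displaced harmonic chain, so

$$
H-E_{\rm ph}\ge H_{\rm Hub}-\frac\lambda2\sum_j\bar n_j^2+\frac{\lambda n^2L}{2}.
$$

Take $L$ to be a multiple of $\Lambda$ and cut the ring into blocks of $\Lambda$ sites. Each removed bond has norm at most 2. A block with $N$ electrons has energy at least $\Lambda e(N/\Lambda)$, because repeating it gives a trial state for the infinite chain. Averaging over the $\Lambda$ positions of the cuts gives the operator inequality

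$$
H-E_{\rm ph}\ge\sum_jF(\bar n_j)+\frac{\lambda n^2L}{2}-\frac{2L}{\Lambda}. \tag{4}
$$

Jensen's inequality for $F^{**}$ gives the lower bound.

*Upper bound.* Put Hubbard ground states of densities $m_1,m_2$ on two macroscopic segments. Put the phonons in a coherent state with strain $-g\sqrt{\pi/2}\,(m_i-n)/\zeta c^2$ on segment $i$. The interfaces cost $O(\Lambda)$, and optimizing over the segments gives $F^{**}(n)$.

If $T$ is a supporting line of $F^{**}$ at $n$, Eqs. (3) and (4) imply that the ground state average of $(F-T)(\bar n_j)\ge0$ is at most $2/\Lambda$. The local density therefore concentrates where $F$ touches $T$. We call $n$ **stable** if $F(n)=F^{**}(n)$. At any other filling the system phase separates.

## IV. Ordering fluctuations

In a stable metal with $\Lambda\min(n,\delta)\gg1$, the phonons couple only to the Luttinger modes, and the harmonic theory applies. With $K_\sigma=1$, Ref. [2] finds that SDW and pair correlations decay with exponents $1+AK_\rho$ and $1+B/K_\rho$. In terms of $r$, its coefficients are

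$$
A=\frac{u+c/\sqrt{1-r}}{\sqrt{u^2+c^2+2uc\sqrt{1-r}}},\qquad
B=\frac{u+c\sqrt{1-r}}{\sqrt{u^2+c^2+2uc\sqrt{1-r}}}. \tag{5}
$$

The SDW regime is $AK_\rho<1$, and the superconducting regime is $B<K_\rho$. Since $A\le(1-r)^{-1/2}$ and $B\ge(1-r)^{1/2}$,

$$
r+K_\rho^2<1\quad\Longrightarrow\quad\text{SDW and no superconductivity, for every }c. \tag{6}
$$

Using $B^2=1-rc^2/(u^2+c^2+2uc\sqrt{1-r})$, the superconducting criterion becomes

$$
\frac uc<K_\rho\sqrt{\frac{r}{1-K_\rho^2}}-\sqrt{1-r}. \tag{7}
$$

The right side is positive exactly when $r+K_\rho^2>1$. It remains to find which values of $r$ occur in stable states.

## V. Hubbard model

### A. Lieb–Wu equations

Put $w=U/4$, $\omega_0=\pi/2w$ and

$$
R(x)=\int\frac{d\omega}{2\pi}\frac{e^{i\omega x}}{1+e^{2w|\omega|}} .
$$

The ground state at $0<n<1$ is parametrized by $Q\in(0,\pi)$. With $z=\sin Q$, the root density, dressed energy and dressed charge obey [7,9]

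$$
\begin{aligned}
\rho(k)&=\tfrac1{2\pi}+\cos k\int_{-Q}^{Q}R(\sin k-\sin k')\rho(k')\,dk',\\
\varepsilon(k)&=-2\cos k-\mu+\int_{-Q}^{Q}\cos k'\,R(\sin k-\sin k')\varepsilon(k')\,dk',\\
\xi(x)&=1+\int_{-z}^{z}R(x-x')\xi(x')\,dx',
\end{aligned} \tag{8}
$$

with $\varepsilon(\pm Q)=0$. Writing $Z=\xi(z)$, one has

$$
K_\rho=\frac{Z^2}2,\qquad u=\frac{\varepsilon'(Q)}{2\pi\rho(Q)},\qquad \frac{dn}{dQ}=2Z\rho(Q),\qquad \frac{d\mu}{dQ}=\frac{\varepsilon'(Q)}Z .
$$

We call $Q<\pi/2$ the particle branch and $Q>\pi/2$ the hole branch. They meet at a filling $n_1$, where $z=1$ and $u=2$.

Let $R_z$ denote convolution with $R$ on $[-z,z]$, and let $\Gamma>0$ be the kernel of $(1-R_z)^{-1}-1$. For a function $\chi$ define the edge value

$$
\chi^\sharp(z)=\chi(z)+\int_{-z}^z\Gamma(z,x)\chi(x)\,dx .
$$

Let $h=(1-R_z)^{-1}\chi$ and add $\partial_xh$ to $\partial_zh$ at $x=z$. The terms containing $\Gamma(z,z)$ cancel, leaving

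$$
(\chi^\sharp)'=(\chi')^\sharp\pm\ell\,\chi^\sharp,\qquad \ell=2\Gamma(z,-z)=Z'/Z, \tag{9}
$$

for even and odd $\chi$ respectively. Relations of this type go back to Krein; see Ref. [10] for their use in the Bethe ansatz.

In the variable $x=\sin k$, the functions $2\pi\rho/|\cos k|$ and $\varepsilon'/2|\cos k|$ solve $(1-R_z)h=\varphi$ and $(1-R_z)h=\psi$. On the particle branch $\varphi=f\equiv(1-x^2)^{-1/2}$ and $\psi=xf$.

On the hole branch, write $\int_{-Q}^Q$ as the full zone minus the unoccupied interval. Terms proportional to $\cos k'$ drop out of the full zone integral. This gives $\varphi=f-2R*f$ and $\psi=xf-2R*(xf)$, with $f=0$ outside $(-1,1)$. Equivalently,

$$
\varphi=\int_0^\infty J_0(\omega)\cos\omega x\,\tanh w\omega\,d\omega,\qquad \psi=\int_0^\infty J_1(\omega)\sin\omega x\,\tanh w\omega\,d\omega .
$$

Summing the residues of the tanh gives the familiar modified Bessel series [9]

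$$
\varphi=\frac2w\sum_{j\ge0}K_0(\omega_j)\cosh\omega_jx,\qquad
\psi=\frac2w\sum_{j\ge0}K_1(\omega_j)\sinh\omega_jx,\qquad \omega_j=(2j+1)\omega_0. \tag{10}
$$

On both branches,

$$
v\equiv\frac u2=\frac{\psi^\sharp}{\varphi^\sharp},\qquad e''=\frac{2\pi v}{Z^2},\qquad
\Big|\frac{dn}{dz}\Big|=\frac{Z\varphi^\sharp}{\pi},\qquad \Big|\frac{d\mu}{dz}\Big|=\frac{2\psi^\sharp}{Z}. \tag{11}
$$

### B. Compressibility at arbitrary filling

**For every $U>0$, $e''(n)$ increases strictly from zero to a single maximum on $0<n<1$, and then decreases strictly to zero.**

Let $Y=\ln e''$. By Eq. (9),

$$
\frac{dY}{dz}=a_1-a_2-4\ell,\qquad a_1=\frac{(\psi')^\sharp}{\psi^\sharp},\qquad a_2=\frac{(\varphi')^\sharp}{\varphi^\sharp}. \tag{12}
$$

Appendix A proves, for all $z>0$,

$$
Z^2<2,\qquad z\ell<0.15,\qquad \omega_0\ge6.3\,\ell,\qquad -0.86\,\omega_0\le\ell'/\ell\le0.2\,\omega_0. \tag{13}
$$

On the particle branch, write $\chi^\sharp=\int\chi\,dM$, where $M$ is a positive measure on $[-z,z]$. Then

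$$
\psi^\sharp\varphi^\sharp(a_1-a_2)=\iint f(x)^3f(x')(1-xx')\,dM\,dM'\ \ge\ (\varphi^\sharp)^2 .
$$

The inequality follows by symmetrizing in $x,x'$ and using $(1-xx')f(x)f(x')\ge1$. Hence $a_1-a_2\ge1/v\ge1/z>4\ell$, and $e''$ increases on the whole branch.

On the hole branch, Appendix B shows that $Y''<0$ wherever $Y'=0$. There is thus at most one critical point, and it is a maximum.

Finally, letting $z\to0$ in Eq. (11) gives $K_\rho\to1/2$ and

$$
e''\simeq2\pi^2n\quad(n\to0),\qquad e''\simeq\alpha\,\delta\quad(\delta\to0),\qquad \alpha=\frac{2\pi^2\psi'(0)}{\varphi(0)^2}, \tag{14}
$$

with $\varphi,\psi$ from Eq. (10). This completes the proof.

### C. The Wentzel–Bardeen singularity

Define

$$
\lambda_0(n)=\frac2{n^2}\int_0^nm\,e''\,dm,\qquad
\lambda_1(n)=\frac2{\delta^2}\int_n^1(1-m)\,e''\,dm,\qquad
\lambda_2(n)=\frac{U/2-\mu}{\delta}. \tag{15}
$$

**A filling $0<n<1$ is stable if and only if**

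$$
\lambda\le\min\{\lambda_0(n),\lambda_1(n),\lambda_2(n)\}. \tag{16}
$$

The first two inequalities say that $F(0)$ and $F(1)$ lie on or above the tangent to $F$ at $n$. By Sec. V B, $F$ is convex on at most one subinterval of $(0,1)$ and strictly concave on either side of it. The two inequalities force $n$ into the convex part, and they then keep $F$ above the tangent on all of $[0,1]$.

By particle–hole symmetry, $e(m)-Um/2-\lambda(m-1)^2/2$ is symmetric about $m=1$. It differs from $F$ by an affine function. The tangent therefore stays below $F$ on $[1,2]$ exactly when this symmetric function has nonpositive slope at $n$, which is the third inequality.

Each condition is monotone in $n$ across the convex part. The stable fillings thus form one interval $[n_-,n_+]$, possibly empty.

Now $\lambda_0$ is a weighted average of $e''$ to the left of $n$, and $\lambda_1$ is a weighted average to the right. By unimodality, at least one of them is strictly smaller than $e''(n)$. By Eq. (14), $\min(\lambda_0,\lambda_1)/e''\to2/3$ at both ends of $(0,1)$. Continuity then gives a number $r_*(U)$ such that

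$$
\boxed{\,r\le r_*(U)<1\quad\text{in every stable metal}\,} \tag{17}
$$

for all $n$, $g$ and $c$. The exponent $A$, which diverges at the WB point, never exceeds $(1-r_*)^{-1/2}$. The WB line lies strictly inside the phase separated region.

### D. Weak coupling

The Mott gap keeps $\lambda_2$ bounded away from zero, so only $\lambda_0$ and $\lambda_1$ matter as $\lambda\to0$. Equations (14)–(16) give

$$
n_-\simeq\frac{3\lambda}{4\pi^2},\qquad 1-n_+\simeq\frac{3\lambda}{2\alpha}. \tag{18}
$$

For $n_+<n<1$ the metal coexists with the Mott insulator. The WB point would be at doping $\lambda/\alpha$, which is $2/3$ of the coexistence doping.

At either boundary $r\to2/3$, $K_\rho\to1/2$ and $u/c\to0$. Hence $A\to\sqrt3$ and $B\to1/\sqrt3$, and

$$
\text{SDW exponent}\to1+\frac{\sqrt3}{2},\qquad \text{pair exponent}\to1+\frac2{\sqrt3}. \tag{19}
$$

These values are independent of $U$ and $c$. The first is below 2 and the second is above 2, so only the density wave response diverges.

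More generally, the largest stable value of $r+K_\rho^2$ is at most $2/3+1/4+o(1)$ near either end of the band. On any compact set of intermediate fillings, $K_\rho$ stays below 1 while $r\to0$ with $\lambda$. By Eq. (6) there are therefore positive $\delta_*(U)$ and $\lambda_*(U)$ with the following property. **Every stable metal with $\min(n,\delta)<\delta_*$, or with $\lambda<\lambda_*$, is in the SDW regime, whatever the sound velocity.**

### E. The superconducting region

Superconductivity survives elsewhere in the diagram. Appendix C proves that at $n=n_1$, for every $U>0$,

$$
\min\{\lambda_0,\lambda_1,\lambda_2\}>0.385\,\pi/K_\rho^2 . \tag{20}
$$

At this filling $e''=\pi/K_\rho$, so the state with $r=0.385/K_\rho$ is stable. Since $K_\rho(1-K_\rho^2)\le2/(3\sqrt3)<0.385$, it has $r+K_\rho^2>1$. By Eq. (7) it is superconducting when $c$ is large enough. All these inequalities are strict, so they hold on an open region.

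### F. The limit $U\to\infty$

Here $K_\rho=1/2$ and $e''=2\pi\sin\pi n$. With $x=\pi\min(n,\delta)$, Eq. (16) becomes

$$
r\le\frac{2(1-x\cot x)}{x^2}. \tag{21}
$$

The bound rises from $2/3$ at the band edges to $8/\pi^2$ at quarter filling. No metal is stable for $\lambda>16/\pi$. Superconductivity needs $r>3/4$, which confines it to about $0.40<n<0.60$. At quarter filling, Eq. (7) also requires $c\gtrsim24$.

## VI. Summary and Conclusion

For forward scattering phonons, Eqs. (5) and (16) give the phase diagram of the Hubbard chain with the lattice treated self-consistently. The exponents of Ref. [2] hold in the stable region, but that region never contains the WB singularity. Approaching half filling at weak coupling leads from an SDW metal directly to coexistence with the Mott insulator. Superconductivity requires finite coupling, and it is possible for every $U$.

The boundary (18) applies when $\Lambda\lambda/\alpha\gg1$. The opposite regime is the one discussed in Ref. [3]. We have not treated the crossover between them, a strong $2k_F$ coupling, or unscreened Coulomb forces.

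## Appendix A: Kernel estimates

The Fourier transform of $R$ is $e^{-w|\omega|}/2\cosh w\omega$. Thus $R$ is a convolution of two even unimodal functions. It is positive, decreases with $|x|$, and has integral $1/2$. Also

$$
R(x)=\frac{S(y)}{2\pi w},\qquad y=\frac{|x|}{2w},\qquad S(y)={\rm Re}\sum_{m\ge1}\frac{(-1)^{m+1}}{m+iy},
$$

so that $R(0)=\omega_0\ln2/\pi^2$.

**Bounds on $S$.** With $q=5/2+iy$, the terms $m\ge3$ sum to

$$
\frac12\int\frac{{\rm sech}\,\pi t}{q+it}\,dt=\frac1{2q}-\frac1{2q^2}\int\frac{t^2\,{\rm sech}\,\pi t}{q+it}\,dt .
$$

Since $\int t^2\,{\rm sech}\,\pi t\,dt=1/4$, the last term is at most $0.05/|q|^2$ in modulus, and its derivative is at most $0.06/|q|^2$. Put $s=y^2$ and $P=(1+s)(4+s)(6.25+s)$. Then

$$
17.3+1.75s+0.2s^2\le PS\le17.7+2.25s+0.3s^2,
$$

$$
-P^2S'\le2y\,(566.875+381.25s+66.1875s^2+4s^3+0.25s^4)+0.06(1+s)(4+s)P .
$$

Using $y\le3/8+2s/3$ in the first line below and $2y\le9/8+8s/9$ in the third, we find

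$$
\begin{aligned}
P\,(0.3-yS)&\ge0.86-2.07s+1.76s^2>0,\\
P\,(1-3y^2S)&\ge25-17.85s+4.5s^2>0,\\
P^2(S'+1.57S)&\ge35+77s-18s^2+s^4>0 .
\end{aligned}
$$

For $x>0$ this gives

$$
xR\le\frac1\pi\min\Big(0.3,\frac1{3y}\Big),\qquad -\frac{\omega_0}2R\le R'\le0. \tag{A1}
$$

**Bounds on $Z$.** Iterating Eq. (8) shows that $\xi$ decreases with $|x|$ and that $\xi\le2$. It also gives $\xi\le1/(1-2zR(0))$ when the denominator is positive. For even $\chi$,

$$
\frac d{dz}\int_{-z}^z\xi\chi\,dx=2Z\chi^\sharp. \tag{A2}
$$

Taking $\chi=1$ gives $\int_0^zZ^2\,dz'\le2z$ for all $z>0$. As $Z$ increases strictly, $Z^2<2$. The resolvent equation gives $\Gamma(z,\pm z)\le R(0)Z$.

**Bounds on $\ell$.** Expand $\Gamma(z,-z)$ as a sum over paths, and write $2z$ as the sum of the steps of a path. Apply Eq. (A1) to one marked step. The parts before and after that step each have total weight $Z$. Separating the one-step path, and now writing $y=z/w$, we obtain

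$$
z\ell\le\frac1\pi\min\Big(0.3,\frac1{3y}\Big)+\frac{0.3}\pi(Z^2-1)\le0.0955\,Z^2. \tag{A3}
$$

For $y\le1/2$ we have $Z\le1.124$, so $\ell\le2R(0)Z<0.158\,\omega_0$. For $y\ge1/2$, Eq. (A3) shows that $Z^2/z$ decreases, so $\ell<0.154\,\omega_0$. This proves $\omega_0\ge6.3\ell$.

Integrating Eq. (A3) gives $Z^{-2}\ge0.7915-0.191\ln2y$ for $y\ge1/2$. We insert this in Eq. (A3):

- For $y\le10/9$ the result is below $0.1496$.
- For $10/9\le y\le2.3$ the resulting bound is convex in $\ln y$, and below $0.1496$ at both ends.
- For $y\ge2.3$, $Z^2<2$ gives $z\ell<0.142$.

This proves $z\ell<0.15$.

Finally, hold the left endpoint fixed and move the right one. This gives

$$
\frac{\ell'}{2\ell}=\frac{\partial_1\Gamma(z,-z)}{\Gamma(z,-z)}+\Gamma(z,z).
$$

By Eq. (A1) and the resolvent equation, the first term lies in $[-\omega_0/2,0]$. The second lies in $[R(0),\sqrt2R(0)]$. This completes Eq. (13).

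## Appendix B: Critical points on the hole branch

### 1. Mode averages

Write $\kappa(\omega)=K_1/K_0=1+1/[2(\omega+\theta)]$. Yang and Chu [11] proved that $0<\theta(\omega)<1/4$. Bessel's equation gives $\theta'=2\theta-\frac12+\theta(2\theta+1)/\omega$. Differentiating shows that $\theta''<0$ wherever $\theta'\le0$, which would drive $\theta$ negative. Hence $\theta$ increases and $\kappa$ decreases.

Let $E_\pm=(e^{\pm\omega x})^\sharp$ and $\tau=E_-/E_+$. Equation (9) gives

$$
\tau'=-2\omega\tau+\ell(1-\tau^2),\qquad \tau|_{z=0}=1, \tag{B1}
$$

so $e^{-2\omega}<\tau<1$.

Let $\langle\cdot\rangle$ be the average over the modes $\omega_j$ with weights $K_0E_+$. Put $\bar\omega=\langle\omega\rangle=(2\bar\jmath+1)\omega_0$. The weight is a positive superposition of exponentials $e^{-\omega x}$ with $x\ge1-z$. So $j$ is a mixture of geometric variables, each with mean at most

$$
j_*=\frac1{e^\eta-1},\qquad \eta=2\omega_0(1-z).
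$$

A geometric variable with mean $m$ has second moment $m+2m^2$. Therefore

$$
{\rm Var}\,\omega\ge\bar\omega^2-\omega_0^2,\qquad {\rm Var}\,j\le\bar\jmath\,(1+2j_*-\bar\jmath). \tag{B2}
$$

Define $X=\kappa-v$, $W=(\kappa+v)\tau$ and $\mathcal N=v\langle1+\tau\rangle=\langle\kappa(1-\tau)\rangle$. From Eq. (10),

$$
\mathcal Na_1=\langle\omega\kappa(1+\tau)\rangle,\qquad \mathcal Na_2=v\langle\omega(1-\tau)\rangle .
$$

We have $\omega(\coth\omega-1/\kappa)\ge1/4$. Indeed, the left side exceeds $1-\omega$, which suffices for $\omega\le3/4$. It also exceeds $2\omega/(4\omega+3)$, which suffices for $\omega\ge3/4$. Since $(1+\tau)/(1-\tau)\ge\coth\omega$, it follows that

$$
a_1-a_2/v\ge1/4. \tag{B3}
$$

### 2. The second derivative

At a critical point $a_1-a_2=4\ell$, so

$$
\langle X\rangle=\langle W\rangle,\qquad \langle\omega(X+W)\rangle=4\ell\mathcal N. \tag{B4}
$$

Differentiating Eq. (12) with Eq. (9) gives there

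$$
\mathcal NY''=\langle\omega^2(X-W)\rangle-2\ell\big\langle\omega\,[2v+X(1+\tau)]\big\rangle-4\ell'\mathcal N .
$$

By Eq. (B4),

$$
\langle\omega^2(X-W)\rangle=4\ell\mathcal N(\bar\omega-\omega_0)+{\rm Cov}\big(\omega,(\omega+\omega_0)X\big)-\langle(\omega-\omega_0)(\omega+\bar\omega)W\rangle .
$$

Set $\gamma=\omega_0-2\ell$ and

$$
G=(\omega+\gamma)(\kappa-1)=\tfrac12+(\gamma-\theta)(\kappa-1).
$$

Using $2v\tau=W-X\tau$, we obtain

$$
\mathcal NY''={\rm Cov}(\omega,G)+(1-v){\rm Var}\,\omega-\big\langle(\omega+\bar\omega)[(\omega-\omega_0)W+2\ell X\tau]\big\rangle-4\ell\mathcal N\Big(\omega_0+\frac{\ell'}\ell\Big). \tag{B5}
$$

By Eq. (13), $\omega_0+\ell'/\ell\ge0.14\,\omega_0$, so the last term is strictly negative.

The square bracket is nonnegative. For $j=0$ this holds because $X$ decreases and has positive mean. For $j\ge1$ it holds because $\omega-\omega_0\ge2\ell$ and $W\ge|X|\tau$.

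Below we use the fact that a decreasing function of $\omega$ has nonpositive covariance with $\omega$.

### 3. The case $v\ge1$

If $\gamma\ge1/4$, then $G$ decreases and $Y''<0$ at once.

If $\gamma<1/4$, then $4\ell\le\gamma<1/4$. Let $h=(\theta-\gamma)_+(\kappa-1)$. Since $G+h$ decreases,

$$
{\rm Cov}(\omega,G)\le-{\rm Cov}(\omega,h)\le(\bar\omega-\omega_0)\langle h\rangle .
$$

Using $(1+4\omega)(1+e^{-2\omega})\ge2$, we have

$$
h\le\frac{1-4\gamma}{2(1+4\omega)}\le\Big(\frac14-\gamma\Big)(1+\tau).
$$

Equation (B3) gives $(v-1)a_2\ge1/4-4\ell$, while $a_2\le\bar\omega/\langle1+\tau\rangle$. Hence $(v-1)\bar\omega\ge\langle h\rangle$. By Eq. (B2), $(v-1){\rm Var}\,\omega\ge(\bar\omega-\omega_0)\langle h\rangle$, and again $Y''<0$.

### 4. The case $v<1$

From $\langle X\rangle=\langle W\rangle\ge(1+v)\langle\tau\rangle$ we get $\mathcal N\le1+\langle\kappa-1\rangle/2$. Put $p=(1-v)(\bar\omega+\omega_0)>0$. Equation (B4) can be written

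$$
4\ell\mathcal N=p+\langle(\omega+\omega_0)(\kappa-1)\rangle+\langle(\omega-\omega_0)W\rangle ,
$$

so

$$
p+\langle G\rangle+\langle(\omega-\omega_0)W\rangle\le\min(4\ell,\,4\ell\mathcal N). \tag{B6}
$$

Equation (B3) gives $\ell\ge1/16$, hence $\gamma>1/4$ and $G>1/2$. Equation (B6) then gives $\ell>1/8$ and $1-v<2\ell/\omega_0<0.32$.

For $j\ge1$ we have $\tau\ge0.48\,\ell/\omega$. Indeed, at a first point of equality, Eqs. (B1) and (13) would give $\tau'>0.039\ell$, while the right side has derivative at most $0.032\ell$. Consequently, for all $j$,

$$
(\omega-\omega_0)W\ge\beta\,(1-\omega_0/\omega),\qquad \beta=\min(0.8\ell,\,1/8).
$$

Next, $\tilde G=G-\beta\omega_0/\omega$ decreases to $1/2$ on $\omega\ge\omega_0$. Since $-\kappa'\ge1/[2(\omega+1/4)^2]$, it suffices to check

$$
\gamma-\tfrac14\ge2\beta\omega_0\Big(1+\frac1{4\omega_0}\Big)^2 .
$$

Because $\omega_0\ge6.3\ell>0.787$, this follows from $6.3\ell(1-2\beta)\ge2\ell+\frac14+1.16\beta$. For $\ell\ge5/32$ this reads $2.725\ell\ge0.395$. For $1/8\le\ell\le5/32$ it reads $3.372\ell-10.08\ell^2\ge1/4$. Both hold.

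Equation (B6) now gives $p+\frac12+\beta\le4\ell$, which forces $\ell>5/32$ and $\beta=1/8$. Thus

$$
p+\tfrac58\le\min(4\ell,\,4\ell\mathcal N),\qquad \eta\ge12.6(\ell-0.15)\ge3.15p+0.078. \tag{B7}
$$

In Eq. (B5) the terms proportional to $\beta$ combine to $-2\beta(\bar\omega-\omega_0)$. With Eq. (B2) we arrive at

$$
\frac{\mathcal NY''}{2\omega_0}\le p\,\frac{\bar\jmath(1+2j_*-\bar\jmath)}{1+\bar\jmath}-\frac{\bar\jmath}4-0.07\Big(p+\frac58\Big). \tag{B8}
$$

If $\eta\ge2.8$, then $\bar\jmath\le j_*<0.07$. The first fraction is then at most $j_*$, so $Y''<0$.

If $\eta\le2.8$, maximize over $\bar\jmath\ge0$. The right side of Eq. (B8) is negative provided

$$
\sqrt{2p(1+j_*)}<\sqrt{p+1/4}+\sqrt{0.07(p+5/8)} .
$$

The square of the right side exceeds $1.599p+0.502$. By Eq. (B7) it is therefore enough to show

$$
\Big(1-\frac{0.078}\eta\Big)I(\eta)\le1.58,\qquad I(\eta)=0.401\,\eta+\frac{2\eta}{e^\eta-1}.
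$$

The function $I$ is convex, with $I(0)=2$, $I(1)<1.565$ and $I(2.8)<1.49$. This settles $1\le\eta\le2.8$. For $\eta\le1$ the left side is at most $2.034-0.435\eta-0.156/\eta<1.52$. Hence $Y''<0$ in all cases.

## Appendix C: Stability at $n=n_1$

Let $n_b$ denote $n$ on the particle branch and $\delta$ on the hole branch, and put $\Phi(z)=\int_0^z\varphi$. Equations (9), (11) and (A2), together with $\xi\ge Z$, give

$$
n_b=\frac1{2\pi}\int\xi\varphi\,dx\ge\frac{Z\Phi}\pi,\qquad
\Big|\frac{d\mu}{dz}\Big|=\frac1{Z^2}\int\xi\psi'\,dx\ge\frac{2\psi}Z .
$$

Also $\varphi^\sharp\le Z\varphi$, so $n_b\le Z^2\Phi/\pi$. From now on $Z=Z(1)$. At $n_1$ these bounds give

$$
\lambda_{0},\lambda_1\ge\frac{2\pi}{Z^4}\,\mathcal I,\qquad \mathcal I=\frac{2\int_0^1\psi\Phi\,dz}{\Phi(1)^2},
$$

with $\mathcal I$ evaluated on the particle and hole branch respectively. Equation (20) asks for each $\lambda_i$ to exceed $0.77\cdot2\pi/Z^4$.

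**Bound on $\lambda_0$.** On the particle branch $\mathcal I=8/\pi^2>0.77$.

**Bound on $\lambda_1$ for $\omega_0\ge1$.** Insert Eq. (10) and use $\sinh\omega x\ge x^{\omega\coth\omega}\sinh\omega$ for $0\le x\le1$. Comparing the symmetrized double sums term by term gives

$$
\mathcal I\ge\inf_{\omega\ge1}\frac{\omega\kappa}{\omega\coth\omega+1/2}\ge\frac{1.4}{1.814}>0.77 .
$$

**Bound on $\lambda_1$ for $\omega_0\le1$.** Here $R_0\equiv R(0)<0.0703$. The inequality $\cos t\ge1-t^2/2$ gives $R(x)\ge R_0(1-0.132x^2)$. Hence $1+1.648R_0\le Z\le1.164$. We use the identity

$$
\tfrac12\delta^2\lambda_1=\tfrac12n_1^2\lambda_0+e(1)-\mu
$$

and bound its three terms.

- The first is at least $2/\pi$, by the estimates above.
- The Lieb–Wu energy is $e(1)=-4\int_0^\infty J_0J_1\,d\omega/[\omega(1+e^{2w\omega})]$. Since $|J_0J_1|\le\omega/2$, we have $e(1)\ge-2\pi R_0$.
- The condition $\varepsilon(\pi/2)=0$ gives $-\mu\ge(2/Z)\int_{-1}^1R(1-x)\sqrt{1-x^2}\,dx\ge2.25R_0$.

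Finally $\delta\le1-Z/2\le1/2Z$. Therefore

$$
Z^4\lambda_1\ge\frac{16}\pi(1-6.35R_0)(1+1.648R_0)^6\ge\frac{16}\pi .
$$

The last step holds because the product is log-concave in $R_0$, and is at least 1 at both $R_0=0$ and $R_0=0.0703$. As $16/\pi>0.77\cdot2\pi$, the bound follows.

**Bound on $\lambda_2$.** The half-filled chain has $U/2-\mu(1^-)=(4/w)\sum_jK_1(\omega_j)/\omega_j$ [9]. Adding $\int_0^1|d\mu/dz|\,dz$ gives

$$
\frac U2-\mu\ge\frac4{wZ}\sum_j\frac{K_1(\omega_j)\cosh\omega_j}{\omega_j}\ge\frac{2\Phi(1)}Z .
$$

Hence $\lambda_2\ge2\pi/Z^3$, which completes Eq. (20).
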